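# Exact low-energy quadrupolar response of atoms and molecules to an impulsive field gradient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Real-time simulations of hydrogen under a strong impulsive field gradient show a peak and a negative dip below about 1.5 eV, which have been assigned to excited-state absorption and stimulated emission. We determine the low-energy response analytically, in infinite space. For any atom or molecule and any kick strength, the leading term of the spectrum at long observation time $T$ is a universal doublet. Its position scales as $1/T$ and its height as $T^2$, and its amplitude is the quadrupole moment of the photoelectron velocity distribution. At infinite resolution it leaves an $\omega^{-2}$ tail. For hydrogen we obtain the amplitude through fourth order in the gradient $\kappa$ and prove its sign on an explicit range. Linear response holds if and only if $\kappa T\to0$, or $\kappa^2T\to0$ for planar gradients. We also find the strong-kick amplitude for every many-electron system, and identify the Balmer series as true emission lines.

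## I. Introduction

Near fields at tips and in nanocavities vary over molecular distances and drive transitions that are forbidden in the dipole approximation. The $\delta$-kick method of Yabana and Bertsch [1] is a convenient way to study them, since one propagation gives the whole spectrum. Strong uniform kicks have been used to describe nonlinear absorption, with the spectra interpreted through transitions among excited states [2,3].

Khujakulov, Guerrini, Rozzi and Cocchi [4] recently extended this approach to field gradients, with hydrogen as the benchmark. At a gradient of 0.05 a.u. they found a peak at 0.44 eV and a negative dip at 1.32 eV, and attributed the dip to stimulated emission. They estimated that nonlinearity sets in near a gradient of $1/3$ a.u. They also noted that the size of the low-energy features depends on the simulation boundaries, which leaves open what the infinite system does.

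Related effects are known. Ionized charge contaminates length-form harmonic spectra [5], such spectra depend on the time window [6], and photoelectron spectra after a quadrupole kick have been computed [7]. We know of no quantitative theory of the low-energy kick spectrum.

In this work we provide one, using the asymptotic velocity of $N$-body scattering theory [8,9]. It covers interacting electrons and arbitrary kick strength, and it gives explicit constants for hydrogen. Low-energy negative absorption survives in infinite space, but its dominant part comes from escaping electrons and has no fixed energy. The derivations are in the Appendices. No simulation is used.

## II. Theoretical Framework

We use atomic units. Consider $N_e$ electrons with coordinates $x=(\mathbf r_1,\dots,\mathbf r_{N_e})$ and Hamiltonian $H=p^2/2+V$. Here $V$ contains the electron repulsion and the attraction to fixed point nuclei. The initial state $\phi$ is a normalized eigenstate below the ionization threshold.

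The field is $\mathbf E=-(\mathbf q+G\mathbf r)\delta(t)$, with $G$ real, symmetric and traceless. It produces the state

$$\psi(t)=e^{-iHt}e^{iF}\phi,\qquad F=\sum_j\left(\mathbf q\cdot\mathbf r_j+\tfrac12\mathbf r_j\cdot G\mathbf r_j\right).\tag{1}$$

A $3\times3$ matrix acts on $x$ electron by electron. The induced moment and its initial slope are

$$S(t)=\langle\psi(t)|F|\psi(t)\rangle-\langle\phi|F|\phi\rangle,\qquad N=\dot S(0)=\langle\phi|\,|\nabla F|^2|\phi\rangle .$$

The normalized absorption spectrum is

$$f_T(\omega)=\frac{2\omega}{\pi N}\int_0^\infty w(t/T)\,S(t)\sin\omega t\,dt .\tag{2}$$

For a pure gradient this is the quadrupolar cross section of Ref. [4], up to a positive constant. The window $w\ge0$ is $C^1$ and piecewise $C^2$, with $w(0)=1$ and with $w,w',w''$ decaying exponentially. Exponential, Gaussian and the usual cubic damping all qualify. The sum rule $\int_0^\infty f_T\,d\omega=1$ holds for every kick and every $T$ (Appendix A). We write $\|f\|_1=\int_0^\infty|f|\,d\omega$.

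Two line shapes will appear:

$$\mathcal L_m(\xi)=\frac{2\xi}{\pi}\int_0^\infty u^m w(u)\sin\xi u\,du,\qquad m=1,2 .$$

The first has unit area. The second has zero area and is positive at small $\xi$, so it consists of a peak followed by negative weight. For $w(u)=e^{-u}$,

$$\mathcal L_1=\frac{4\xi^2}{\pi(1+\xi^2)^2},\qquad \mathcal L_2=\frac{4\xi^2(3-\xi^2)}{\pi(1+\xi^2)^3},\qquad \|\mathcal L_2\|_1=\frac{3\sqrt3}{2\pi},$$

and the extrema of $\mathcal L_2$ lie at $\xi^2=4\mp\sqrt{13}$.

Let $P=\lim_{t\to\infty}e^{iHt}(x/t)e^{-iHt}$ be the asymptotic velocity, and define

$$A=\tfrac12\langle\psi(0)|P\cdot GP|\psi(0)\rangle .\tag{3}$$

Electrons that remain bound do not contribute to $A$.

**Result 1 (any system, any kick strength).** *As $T\to\infty$,*

$$f_T(\omega)=\frac AN\,T^2\mathcal L_2(\omega T)+R_T(\omega),\qquad \|R_T\|_1=o(T),\qquad \sup_\omega|R_T|=o(T^2).\tag{4}$$

*The limit $f_\infty=\lim_{T\to\infty}f_T$ exists as a distribution on $\omega>0$ and does not depend on the window. For every smooth $\chi$ of compact support in $(0,\infty)$,*

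$$\lim_{\epsilon\to0}\ \epsilon\int f_\infty(\omega)\chi(\omega/\epsilon)\,d\omega=-\frac{4A}{\pi N}\int\frac{\chi(\xi)}{\xi^2}\,d\xi .\tag{5}$$

Equation (5) says that the band-averaged spectrum behaves as $-4A/(\pi N\omega^2)$ at low frequency. By Eq. (4), the total negative weight of $f_T$ is

$$\frac{|A|}{2N}\|\mathcal L_2\|_1\,T+o(T).$$

It diverges whenever $A\ne0$, although the net weight remains exactly 1. Since the doublet has zero area, a sum-rule check cannot detect it. Neither can a test of box convergence at fixed $T$.

## III. Results and Discussion

For hydrogen in the $1s$ state, $P$ has the distribution $|a(\mathbf k)|^2d^3k$ plus a point mass at zero, where $a$ is the photoelectron amplitude [10]. We use the abbreviations

$$I_2=\operatorname{Tr}G^2,\qquad I_3=\operatorname{Tr}G^3=3\det G,\qquad \rho(k)=\frac{e^{-(4/k)\arctan k}}{1-e^{-2\pi/k}} .$$

### A. Spatially homogeneous impulsive field

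For $G=0$ we have $A=0$, and the moment grows only linearly in time.

**Result 2 (hydrogen, every $\mathbf q\neq0$).** *Locally uniformly in $\xi$,*

$$\frac1T f_T(\xi/T)\to W\mathcal L_1(\xi),\qquad W=\frac1{q^2}\int\mathbf q\cdot\mathbf k\,|a|^2d^3k>0 .\tag{6}$$

*Moreover, with $\theta$ the angle between $\mathbf k$ and $\mathbf q$,*

$$\Lambda(q)=\int k^2P_2(\cos\theta)\,|a|^2d^3k>0 .\tag{7}$$

A uniform kick therefore always produces a positive peak of fixed weight $W$ at $\omega\sim1/T$. It is a free-electron (Drude) peak, displaced from zero frequency by the window, and it is present in addition to any excited-state lines.

Equation (7) shows that $\langle3z^2-r^2\rangle$, with $z$ along $\mathbf q$, grows as $2\Lambda t^2$. In infinite space this moment has no plateau. This is consistent with its growth with box size in Ref. [4].

### B. Spatially inhomogeneous impulsive field

Now let $\mathbf q=0$. For hydrogen $N=I_2$, and by rotational invariance $S(t)$ depends only on the eigenvalues of $G$. The three off-diagonal fields of Ref. [4] are rotations of $\kappa(-x,y,0)$, so all four have the same $f_T$ at every strength. The five configurations of that work thus reduce to two.

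| Geometry | Field profile | $G$ | $I_2$ | $I_3$ |
|---|---|---|---|---|
| axial | $\kappa(x,y,-2z)$ | $\kappa\,\mathrm{diag}(-1,-1,2)$ | $6\kappa^2$ | $6\kappa^3$ |
| planar | $\kappa(-x,y,0)$ | $\kappa\,\mathrm{diag}(1,-1,0)$ | $2\kappa^2$ | $0$ |

**Result 3 (hydrogen, amplitude of the doublet).** *For any $G$,*

$$A=c_3I_3+c_4I_2^2+O(\|G\|^5),\tag{8}$$

$$c_3=\frac{4096}{105}\int_0^\infty\frac{k^3(1+4k^2)}{(1+k^2)^7}\rho\,dk>0,\qquad c_4=-\frac{2048}{105}\int_0^\infty\frac{k^4(11+23k^2)}{(1+k^2)^9}\rho\,dk<0 .\tag{9}$$

*The error in Eq. (8) is at most $784|\kappa|^5$ in the axial geometry and $331\kappa^6$ in the planar one. For $0<|\kappa|\le0.02$, $A$ has the sign of $\kappa$ in the axial geometry and is negative in the planar one.*

Hand evaluation gives $c_3\approx0.076$ and $c_4\approx-0.067$. These decimals are not used in any proof.

For an axial field with $\kappa>0$, the spectrum has a peak followed by a dip, and its infinite-resolution tail is negative. Reversing the field reverses the doublet. For a planar field the dip comes first, for either polarity. In that case the leading amplitude arises entirely from Coulomb phase differences between the outgoing $s$, $d$ and $g$ waves. The two geometries differ in the order of the nonlinearity, so a single planar propagation cannot stand in for a general gradient beyond linear response.

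We do not claim to reproduce the energies 0.44 and 1.32 eV. They were obtained in a box of radius 100 a.u. over 1000 a.u. of time, which lets the photoelectrons reach the boundary. Indeed, the planar scan of Ref. [4] lists the peak below the dip, opposite to the infinite-space, long-time order found here.

The same coefficients fix the boundary of the linear regime. Write $G=\kappa\Gamma$ with $\Gamma\neq0$ fixed, and let $f_T^{\rm lin}=\lim_{\kappa\to0}f_T$.

**Result 4 (hydrogen, sharp linearity criterion).** *As $\kappa\to0$ and $T\to\infty$ at arbitrary relative rates,*

$$\|f_T-f_T^{\rm lin}\|_1=\big(1+o(1)\big)\,\|\mathcal L_2\|_1\,T\times\begin{cases}c_3|I_3|/I_2,&\det\Gamma\ne0,\\[2pt] |c_4|\,I_2,&\det\Gamma=0.\end{cases}\tag{10}$$

The linear spectrum is therefore recovered if and only if $\kappa T\to0$ in the first case, and $\kappa^2T\to0$ in the second. No threshold independent of $T$ exists.

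With exponential damping, Eq. (10) gives about $0.063|\kappa|T$ for the axial field and $0.11\kappa^2T$ for the planar field. Evaluated at $T=10^3$, these asymptotic expressions reach 10% at $|\kappa|\approx0.0016$ and $0.03$. Both values lie well below the estimate $1/3$ of Ref. [4], which measures the disturbance of the state rather than of the spectrum.

The doublet is not peculiar to hydrogen or to weak kicks.

**Result 5 (any system, strong kicks).** *For $G=\kappa\Gamma$ and $\kappa\to\infty$,*

$$A=\tfrac12\kappa^3\operatorname{Tr}(\Gamma^3\Sigma)+o(\kappa^3),\qquad \Sigma=\Big\langle\phi\Big|\sum_j\mathbf r_j\mathbf r_j^{T}\Big|\phi\Big\rangle .\tag{11}$$

For an axial gradient $\Gamma=3\mathbf n\mathbf n^T-1$, the trace equals $9\,\mathbf n\cdot\Sigma\mathbf n-\operatorname{Tr}\Sigma$. Its average over $\mathbf n$ is $2\operatorname{Tr}\Sigma>0$. Every atom and molecule therefore has gradients for which the doublet and the negative $\omega^{-2}$ tail occur. For hydrogen with $\det\Gamma\neq0$, the ratio $A/I_3$ tends to $c_3$ at weak kicks and to $1/2$ at strong ones.

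Emission between bound states also occurs, at energies that do not depend on $T$.

**Result 6 (hydrogen, emission lines).** *The term of $S$ that couples shells $2$ and $n\ge3$ gives a line at $\omega_n=\frac18-\frac1{2n^2}$ with weight*

$$s_n=-\frac{\omega_nI_2}{900}\,\langle1s|r^4|2s\rangle\langle2s|r^2|nd\rangle\langle nd|r^2|1s\rangle+O(\|G\|^3),\tag{12}$$

*where the brackets are radial integrals. The leading term is negative for every $n$. For the line at 1.89 eV it equals $-2^{17}I_2/(3\cdot5^7)\approx-0.56\,I_2$.*

A weak gradient kick thus makes each Balmer line emissive.

### C. Combined dipole and quadrupole contributions

Result 1 also holds when both $\mathbf q$ and $G$ are present. For hydrogen, at any fixed $\mathbf q\ne0$ and small $G$,

$$A=\tfrac12\Lambda(q)\,\hat{\mathbf q}\cdot G\hat{\mathbf q}+O(\|G\|^2).\tag{13}$$

Because $\Lambda>0$ at every $q$, an arbitrarily weak gradient with $\hat{\mathbf q}\cdot G\hat{\mathbf q}\neq0$ produces the $T^2$ doublet. At long times this exceeds the Drude peak of Eq. (6), whose height is proportional to $T$. The uniform field ejects the electron, and the gradient probes its expansion.

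## IV. Summary and Conclusions

We have determined the leading low-energy behaviour of the impulsive quadrupolar spectrum in infinite space, for all atoms and molecules and all kick strengths. One number, the velocity quadrupole $A$ of the photoelectrons, controls the doublet, the growth of negative weight and the $\omega^{-2}$ tail. For hydrogen we obtained its weak-field expansion with error bounds, a sharp criterion for linear response, and the strengths of true emission lines.

These results give a direct test for simulations in sufficiently large boxes. Doubling $T$ leaves a bound-state line in place. It moves the doublet to half its energy and multiplies its height by four.

Three limitations remain. The sign of $A$ is not established at intermediate strengths, or for strong planar kicks on hydrogen. The remainders in Eq. (4) come without a rate. Finally, the results concern the exact Schrödinger dynamics, and do not address approximate density functionals or finite boxes.

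## Appendix A: Long-time response and line shape

### 1. Growth of the moment

Let $\mathcal D=\{u\in H^2:|x|^2u\in L^2\}$ and $u(t)=e^{-iHt}u$. We use three known facts about Coulomb Hamiltonians.

1. Eigenstates below threshold decay exponentially [11]. Hence $e^{iF}\phi$ and all $F^m\phi$ lie in $\mathcal D$.
2. The evolution preserves $\mathcal D$, and $\||x|^2u(t)\|\le C_u(1+t^2)$ [12].
3. There is a vector $P$ of commuting self-adjoint operators such that $\langle u(t)|\chi(x/t)|u(t)\rangle\to\langle u|\chi(P)|u\rangle$ for bounded continuous $\chi$ [8,9].

Fact 2 bounds the fourth moments of $x/t$, so fact 3 extends to polynomials $\chi$ of degree at most two. Consequently

$$S(t)/t^2\to A,\qquad\text{and}\qquad S(t)/t\to\Big\langle\sum_j\mathbf q\cdot\mathbf P_j\Big\rangle\ \text{ if }G=0 .\tag{A1}$$

By polarization, the corresponding limits hold for matrix elements between any two vectors of $\mathcal D$.

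The Ehrenfest relations read

$$\dot S=\operatorname{Re}\langle\nabla F\cdot p\rangle,\qquad \ddot S=\langle p\cdot Gp-\nabla F\cdot\nabla V\rangle .\tag{A2}$$

The first gives $\dot S(0)=N$, because $\phi$ is stationary. In the second, $|\nabla F\cdot\nabla V|$ is bounded by a sum of terms $C(d^{-1}+d^{-2})$, where $d$ is an interparticle distance. By Hardy's inequality, $\ddot S$ is then a bounded quadratic form on $H^1$. Energy conservation bounds $e^{-iHt}$ on $H^1$ uniformly in time, so $\ddot S$ is bounded.

### 2. Proof of Result 1

For a signal with $U(0)=0$ and bounded $\ddot U$, define

$$\mathcal F_T[U](\omega)=\frac2\pi\int_0^\infty\frac{d}{dt}\big[w(t/T)U(t)\big]\cos\omega t\,dt .$$

Integration by parts gives $f_T=\mathcal F_T[S]/N$. Cosine inversion at $t=0$ then gives the sum rule and the areas of $\mathcal L_1$ and $\mathcal L_2$.

Put $U_T(u)=U(Tu)/T^2$ and $h=(wU_T)'$. Then $\mathcal F_T[U](\omega)=T^2\hat h(\omega T)$, where $\hat h(\xi)=\frac2\pi\int_0^\infty h\cos\xi u\,du$. Split $\int|\hat h|$ at a frequency $\Omega$ and apply the Cauchy–Schwarz and Plancherel relations. This bounds it by $C(\Omega^{1/2}\|h\|_2+\Omega^{-1/2}\|h'\|_2)$. Optimizing $\Omega$ yields

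$$\|\mathcal F_T[U]\|_1\le CT\,\|h\|_2^{1/2}\|h'\|_2^{1/2},\qquad \sup|\mathcal F_T[U]|\le T^2\|h\|_1 .\tag{A3}$$

Take $U=S-At^2$. Then $U=o(t^2)$ and $|\ddot U|\le C$. For any $\beta>0$,

$$|\dot U(t)|\le\frac{|U(t+\beta t)-U(t)|}{\beta t}+\frac{C\beta t}2 ,$$

so $\dot U=o(t)$. Thus $U_T$ and $U_T'$ tend to zero pointwise, under polynomial bounds that are uniform for $T\ge1$, while $U_T''$ stays bounded.

By dominated convergence, $h\to0$ in $L^1$ and $L^2$, and $h'$ stays bounded in $L^2$. Since $\mathcal F_T[t^2]=T^2\mathcal L_2(\omega T)$, Eq. (A3) proves Eq. (4).

For Eq. (5), set $\tilde\chi(u)=\int\xi\chi(\xi)\sin\xi u\,d\xi$, which decays faster than any power. Dominated convergence as $T\to\infty$ gives

$$\epsilon\int f_\infty(\omega)\chi(\omega/\epsilon)\,d\omega=\frac2{\pi N}\int_0^\infty\epsilon^2S(u/\epsilon)\,\tilde\chi(u)\,du .$$

As $\epsilon\to0$, the right side tends to $\frac{2A}{\pi N}\int_0^\infty u^2\tilde\chi\,du$. Inserting $e^{-\eta u}$ and letting $\eta\to0$ shows that $\int_0^\infty u^2\tilde\chi\,du=-2\int\chi\,\xi^{-2}d\xi$.

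## Appendix B: The hydrogen atom

Throughout, $y=1+k^2$.

### 1. Uniform kick: Result 2 and Eq. (13)

The limit in Eq. (6) follows from Eq. (A1) by setting $t=Tu$ in Eq. (2). It remains to prove the two signs. With $\mu=\cos\theta$, Bethe's ionization formula [13] has the form

$$|a|^2=C(k,q)\,\frac{q^2-2qk\mu+y\mu^2}{(q^2+y-2qk\mu)^4},\qquad C(k,q)>0 .$$

Let $\varepsilon=2qk/(q^2+y)<1$ and expand $(1-\varepsilon\mu)^{-4}=\sum_jB_j\varepsilon^j\mu^j$, with $B_j=\binom{j+3}3$ and $B_{-1}=0$. For $\ell=1,2$, put $\nu_j=\frac12\int_{-1}^1P_\ell(\mu)\mu^jd\mu\ge0$. Up to a positive factor,

$$\int_{-1}^1P_\ell\,|a|^2d\mu=\sum_j\varepsilon^j\Big[q^2(B_j-B_{j-1})\nu_j+y\,(B_j\nu_{j+2}-B_{j-1}\nu_j)\Big].$$

Only $j$ with the parity of $\ell$ contribute. For $j\geq1$ we have $B_{j-1}/B_j=j/(j+3)$, while

$$\frac{\nu_{j+2}}{\nu_j}=\frac{j+2}{j+4}\quad(\ell=1),\qquad \frac{\nu_{j+2}}{\nu_j}=\frac{(j+1)(j+2)}{j(j+5)}\quad(\ell=2).$$

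Both ratios exceed $j/(j+3)$. The $j=0$ term for $\ell=2$ is $y\nu_2>0$. Every contributing term is therefore positive, and $W,\Lambda>0$.

For Eq. (13), note that $P^2/2=H\Pi_c$, where $\Pi_c$ projects on the continuum. Hence $P\cdot GP$ is a form of size $O(\|G\|)$ on $H^1$. The gradient changes the state by $O(\|G\|)$ in $H^1$. Finally, the average of $\hat{\mathbf k}\cdot G\hat{\mathbf k}$ about $\mathbf q$ is $P_2(\mu)\,\hat{\mathbf q}\cdot G\hat{\mathbf q}$.

### 2. The coefficients in Result 3

The continuum radial functions, normalized on the $k$ scale, are [13]

$$R_{k\ell}=\sqrt{\frac{4k}{1-e^{-2\pi/k}}}\;\frac{2^\ell Z_\ell}{(2\ell+1)!}\;r^\ell e^{-ikr}\,{}_1F_1(\ell+1+i/k;\,2\ell+2;\,2ikr),$$

with $Z_\ell=\prod_{s=1}^\ell\sqrt{1+s^2k^2}$. A state $R(r)Y(\hat{\mathbf r})$ of angular momentum $\ell$ has the outgoing amplitude

$$a=k^{-1}(-i)^\ell e^{i\sigma_\ell}\,Y(\hat{\mathbf k})\int R_{k\ell}R\,r^2dr,\qquad \sigma_\ell=\arg\Gamma(\ell+1-i/k).$$

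We need $M_\ell^{(m)}=\int R_{k\ell}\,r^m\,2e^{-r}r^2dr$. The Laplace transform of ${}_1F_1$ gives

$$M_\ell^{(m)}=\sqrt{\frac{4k}{1-e^{-2\pi/k}}}\;2^{\ell+1}Z_\ell\,(-\partial_\lambda)^{m+1-\ell}J_\ell\Big|_{\lambda=1},\qquad J_\ell=\frac{e^{-(2/k)\arctan(k/\lambda)}}{(\lambda^2+k^2)^{\ell+1}} .$$

Let $D_j=(-\partial_\lambda)^jJ_\ell/J_\ell$ at $\lambda=1$. Differentiating $(\lambda^2+k^2)J_\ell'=[2-2(\ell+1)\lambda]J_\ell$ gives

$$yD_{j+1}=2(\ell+j)D_j-j(j+2\ell+1)D_{j-1}.$$

Thus $D_1=2\ell/y$. For $\ell=0$ we find successively $D_2=-2/y$, $D_3=-8/y^2$, $D_4=24/y^2-48/y^3$ and $D_5=352/y^3-384/y^4$. Therefore

$$M_2^{(2)}=\sqrt{4k\rho}\,\frac{32Z_2}{y^4},\qquad M_0^{(4)}=\sqrt{4k\rho}\,\frac{64(11k^2-1)}{y^5},\qquad M_4^{(4)}=\sqrt{4k\rho}\,\frac{256Z_4}{y^6}.\tag{B1}$$

Write $F=\frac12r^2g$ with $g(\mathbf n)=\mathbf n\cdot G\mathbf n$, and let a bar denote the average over the sphere. Using $\operatorname{Tr}G^4=I_2^2/2$,

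$$\overline{g^2}=\tfrac2{15}I_2,\qquad \overline{g^3}=\tfrac8{105}I_3,\qquad \overline{g^4}=\tfrac4{105}I_2^2 .$$

Decompose $g^2=h_0+h_2+h_4$ into spherical harmonics of degrees 0, 2 and 4. Here $h_0=\frac2{15}I_2$ and $h_2=\frac47(\mathbf n\cdot G^2\mathbf n-I_2/3)$, so

$$\overline{h_0^2}=\tfrac4{225}I_2^2,\qquad \overline{h_2^2}=\tfrac{16}{2205}I_2^2,\qquad \overline{h_4^2}=\tfrac{16}{1225}I_2^2 .$$

Through second order, $b=\sqrt{4\pi}\,k\,a$ is

$$b=-\frac i2e^{i\sigma_2}M_2^{(2)}g-\frac18\Big(e^{i\sigma_0}M_0^{(4)}h_0-e^{i\sigma_2}M_2^{(4)}h_2+e^{i\sigma_4}M_4^{(4)}h_4\Big).$$

Insert this into $A=\frac12\int k^2\,\overline{g|b|^2}\,dk$. The $h_2$ term drops out of the interference, because its phase differs from that of the first term by $\pi/2$. We obtain

$$c_3=\frac1{105}\int k^2\big(M_2^{(2)}\big)^2dk,$$

$$c_4=\frac1{16}\int k^2M_2^{(2)}\Big[\tfrac4{225}\sin(\sigma_0-\sigma_2)M_0^{(4)}+\tfrac{16}{1225}\sin(\sigma_4-\sigma_2)M_4^{(4)}\Big]dk .$$

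Since $e^{i(\sigma_\ell-\sigma_{\ell-1})}=(\ell k-i)/\sqrt{1+\ell^2k^2}$, the two sines equal $3k/Z_2$ and $-7kZ_2/Z_4$. Substituting Eq. (B1) and using

$$\tfrac{8192}{75}(11k^2-1)-\tfrac{131072}{175}(1+4k^2)=-\tfrac{8192}{105}(11+23k^2)$$

gives Eq. (9).

### 3. Error bounds and signs

For functions $u,v$, set $\mathcal A[u,v]=\frac12\langle u\phi|P\cdot GP|v\phi\rangle$. This vanishes if either function is constant. Define the seminorm

$$[u]^2=\langle u\phi|H+\tfrac12|u\phi\rangle=\tfrac12\int|\nabla u|^2\phi^2 .$$

From $P^2/2\le H+\frac12$ it follows that $|\mathcal A[u,v]|\le\|G\|\,[u]\,[v]$, where $\|G\|$ is the operator norm.

Let $e_j=[F^j/j!]$. A Taylor remainder of $e^{iF}$, $\cos F$ or $\sin F$ that starts at order $j$ has seminorm at most $e_j$, as one sees by taking its gradient. Therefore

$$|A-c_3I_3-c_4I_2^2|\le\|G\|\,(2e_1e_3+e_2^2),\tag{B2}$$

which proves Eq. (8).

In the planar case, a rotation by $\pi/2$ about $z$ reverses both $F$ and $P\cdot GP$. Hence $A=2\operatorname{Re}\mathcal A[\cos F,i\sin F]$, and

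$$|A-c_4I_2^2|\le2\|G\|\,(e_1e_4+e_2e_3).\tag{B3}$$

The $e_j$ follow from $\langle r^m\rangle=(m+2)!/2^{m+1}$ and elementary angular averages:

| Geometry | $F$ | $e_1^2$ | $e_2^2$ | $e_3^2$ | $e_4^2$ |
|---|---|---|---|---|---|
| axial | $\kappa r^2P_2(\cos\theta)$ | $3\kappa^2$ | $81\kappa^4$ | $\frac{64395}8\kappa^6$ | not needed |
| planar | $\frac\kappa2r^2\sin^2\theta\cos2\varphi$ | $\kappa^2$ | $9\kappa^4$ | $\frac{2025}8\kappa^6$ | $\frac{55125}4\kappa^8$ |

With $\|G\|=2|\kappa|$ and $|\kappa|$ respectively, Eqs. (B2) and (B3) give the constants 784 and 331.

*Planar sign.* Since $\rho\ge e^{-4}$, Eq. (9) gives $|c_4|\ge177\pi/(280e^4)>0.036$. For $|\kappa|\le0.02$ we then have $4|c_4|>0.144>331\kappa^2$, so $A<0$.

*Axial sign.* The vector $2r^2e^{-r}Y_{20}$ has $\langle H\rangle=15/4$. Its bound components contribute negatively to this value, so $\int k^2(M_2^{(2)})^2dk>15/2$ and $c_3>1/14$. The ratio of the two integrands in Eq. (9), including prefactors, has modulus

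$$\frac{k(11+23k^2)}{2(1+4k^2)y^2}\le\frac{11}2\cdot\frac{3\sqrt3}{16}<1.8 .$$

Hence $|c_4|<1.8\,c_3$. For $0<|\kappa|\le0.02$ it follows that

$$A/\kappa^3\ge\tfrac37\big(1-10.8|\kappa|\big)-784\kappa^2>0 .$$

### 4. Proof of Result 4

Expand the kicked state in powers of $\kappa$. The Taylor remainders are bounded in $H^1$ by the corresponding powers of $\kappa$. By Eq. (A2),

$$S=\kappa^2S_2+\kappa^3S_3+\kappa^4S_4+U,\qquad \sup_t|\ddot U|\le C|\kappa|^5,$$

and each $\ddot S_j$ is bounded. Because $S(0)=0$ and $\dot S(0)=\kappa^2\operatorname{Tr}\Gamma^2$ exactly, $S_3$, $S_4$ and $U$ have zero initial value and slope. Equation (A3) then gives $\|\mathcal F_T[U]\|_1\le C|\kappa|^5T$.

By the polarized form of Eq. (A1) and by Appendix B 2,

$$S_3/t^2\to c_3\operatorname{Tr}\Gamma^3,\qquad S_4/t^2\to c_4(\operatorname{Tr}\Gamma^2)^2 .$$

The proof of Eq. (4) applies to these two signals, which do not depend on $\kappa$. The term $S_2$ gives $f_T^{\rm lin}$.

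If $\det\Gamma\ne0$, the $S_3$ term dominates the difference, with relative error $O(\kappa)$ uniformly in large $T$. If $\det\Gamma=0$, some rotation maps $\Gamma$ to $-\Gamma$. Then $S$ is even in $\kappa$, so $S_3\equiv0$ and the $S_4$ term dominates. Division by $N=I_2$ gives Eq. (10).

### 5. Proof of Result 6

Parity excludes $2p$, and $F$ couples $2s$ only to $d$ states. At leading order the relevant amplitudes are $-\frac12\langle2s|F^2|1s\rangle$ and $i\langle ndm|F|1s\rangle$. Their contribution to $S$ is

$$-\langle1s|F^2|2s\rangle\sum_m\langle2s|F|ndm\rangle\langle ndm|F|1s\rangle\,\sin\omega_nt .$$

Each of the two angular factors is $\overline{g^2}/4=I_2/30$. A term $B\sin\omega_nt$ has spectral weight $\omega_nB/N$, which gives Eq. (12).

Directly, $\langle1s|r^4|2s\rangle=-81920/(729\sqrt2)$. For the other two integrals, choose $R_{nd}$ positive near the origin. Then

$$K(\lambda)=\int r^3R_{nd}\,e^{-\lambda r}dr=C_n\frac{(\lambda-1/n)^{n-3}}{(\lambda+1/n)^{n+3}},\qquad C_n>0,$$

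and $K'/K=(2-6\lambda)/(\lambda^2-n^{-2})$. Hence

$$\langle nd|r^2|1s\rangle=-2K'(1)>0,\qquad \langle2s|r^2|nd\rangle=\frac{-2K'-K''}{2\sqrt2}\Big|_{\lambda=1/2}=-\frac{2\sqrt2\,K(\frac12)}{n^2(\frac14-n^{-2})^2}<0 .$$

The product of the three integrals is positive. For $n=3$, where $C_3=480/(81\sqrt{30})$, it equals $2^{22}3^3/5^6$.

## Appendix C: Strong gradients

For a symmetric $3\times3$ matrix $b$, put $m(b)=\langle\phi|\Gamma x\cdot b\Gamma x|\phi\rangle$. We prove that

$$\kappa^{-2}\langle P\cdot bP\rangle\to m(b)\qquad(\kappa\to\infty).\tag{C1}$$

The choice $b=\Gamma$ gives Result 5.

**Upper bound.** The kick adds the energy $\kappa^2m(1)/2$. Hardy's inequality gives $|\langle V\rangle|\le C\|p\psi\|$, so $\|p\psi(t)\|\le\kappa\sqrt{m(1)}+C$. Therefore

$$\frac{\||x|\psi(t)\|}{t}\le\kappa\sqrt{m(1)}+C+\frac Ct .\tag{C2}$$

It now suffices to prove the lower bound in Eq. (C1) for positive definite $b$. Applying that bound to $c\mathbb 1-b$ with $c$ large, and using Eq. (C2), gives the matching upper bound. Linearity then gives the result for every $b$.

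**Short times.** Let $t_0=\kappa^{-1/2}$ and $t\in\{t_0,2t_0\}$. In three dimensions, Kato's smoothing estimate states that $\int\||\mathbf r|^{-1}e^{-isp^2/2}u\|^2ds\le C\|u\|^2$ [14]. Apply it to each Coulomb term in Duhamel's formula. This gives

$$\|\psi(t)-e^{-itp^2/2}\psi(0)\|\le C\sqrt t\to0 .$$

Under free evolution, $x/(\kappa t)$ is distributed as $\Gamma x+p/\kappa+x/(\kappa t)$ in the state $\phi$. Its distribution therefore converges to that of $\Gamma x$, and the same holds for the true evolution. Fatou's lemma and Eq. (C2), combined as above, yield

$$\langle x\cdot bx\rangle_t/(\kappa t)^2\to m(b).\tag{C3}$$

**Long times.** We use the convexity method of Graf [15] and Dereziński [8]. For the inner product $v\cdot bv$, Graf's construction (see also Chap. 5 of Ref. [9]) provides a smooth convex function $\Phi_1$ and a number $\epsilon>0$ with these properties:

- $\Phi_1-\frac12v\cdot bv$ and all its derivatives are bounded.
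- $\nabla_j\Phi_1=0$ when $|\mathbf v_j|<\epsilon$.
- $(\nabla_i-\nabla_j)\Phi_1=0$ when $|\mathbf v_i-\mathbf v_j|<\epsilon$.

Set $\delta=\kappa^{3/4}$, $\Phi(v)=\delta^2\Phi_1(v/\delta)$ and $\gamma(t)=t\langle\Phi(x/t)\rangle_t$. Then

$$\ddot\gamma=\frac1t\Big\langle\Big(p-\frac xt\Big)\cdot\nabla^2\Phi\,\Big(p-\frac xt\Big)\Big\rangle-\frac{\langle\Delta^2\Phi\rangle}{4t^3}-\langle\nabla\Phi\cdot\nabla V\rangle .$$

The first term is nonnegative, and the second is $O(\delta^{-2}t^{-3})$.

For the third term, note that $\delta t_0\to\infty$. For $t\ge t_0$, each Coulomb force therefore contributes only at distances $d\ge c\,\delta t$, with $c>0$. There the force is $O(d^{-2})$ and the relevant component of $\nabla\Phi$ is $O(d/t)$. The third term is thus $O(\delta^{-1}t^{-2})$.

The negative part of $\ddot\gamma$ consequently has integral $O(1/\delta t_0)=o(1)$ over $[t_0,\infty)$. By the mean value theorem,

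$$\liminf_{t\to\infty}\frac{\gamma(t)}t\ge\frac{\gamma(2t_0)-\gamma(t_0)}{t_0}-o(1).$$

Since $\Phi=\frac12v\cdot bv+O(\kappa^{3/2})$, the left side is $\frac12\langle P\cdot bP\rangle+o(\kappa^2)$. By Eq. (C3), the right side is $\frac12\kappa^2m(b)+o(\kappa^2)$. This is the required lower bound.
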